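\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\ve}{\varepsilon}
\newcommand{\zero}{\mathbf 0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Invariant measures for half-space LPP: a short proof]{Invariant measures for half-space geometric LPP:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Das, Sorensen and Yang that the measures of Barraquand and Corwin are exactly the extremal invariant measures of half-space geometric last-passage percolation, for every boundary parameter. The proof looks only at passage times to the boundary. Their growth rate is a conserved quantity, and we show that it determines an extremal invariant measure. One argument covers the whole phase diagram, and it uses no Busemann functions, semi-infinite geodesics or line ensembles. It also classifies the jointly invariant measures. With one concentration inequality added, it gives the one force--one solution principle, with almost sure convergence in every phase.
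\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Half-space models and their invariant measures}
A growth model in the KPZ universality class is expected to have a one-parameter family of extremal invariant measures. On a half-line these measures feel the boundary, and in general they are neither of product form nor translation invariant. Liggett \cite{Lig75} constructed such a family for the asymmetric exclusion process. For half-space last-passage percolation (LPP), the log-gamma polymer and the KPZ equation, explicit families were found by Barraquand and Corwin \cite{BC}. They conjectured, for the last two models, that there are no other extremal measures. The version for geometric LPP is stated in \cite{Zeng}. Dauvergne and Zhang \cite{DZ} then constructed jointly invariant couplings of these measures.

Das, Sorensen and Yang \cite{DSY} proved the conjecture for geometric LPP. They deduced it from a one force--one solution principle, in the tradition of \cite{EKMS,BCK}: a solution started in the remote past remembers only the slope of its initial condition. The purpose of this paper is to give an elementary proof of their classification, and then to recover that principle from the same estimates.

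\subsection{Preliminaries and definitions}
Fix $q\in(0,1)$ and $c\in[0,q^{-1})$, and put $r=c\vee1$. We write $X\sim\Geo(\alpha)$ if $X$ takes values in $\Z_{\ge0}\cup\{\infty\}$ and $\Pp(X\ge k)=\alpha^k$ for $k\in\N=\{1,2,\dots\}$. In particular, a $\Geo(1)$ variable is infinite. The mean of $\Geo(qs)$ is
\[
T(s):=\frac{qs}{1-qs},\qquad 0\le s<q^{-1}.
\]
The half-space $\{(i,j)\in\Z^2:i\ge j\}$ carries independent weights, with $\omega_{(j,j)}\sim\Geo(cq)$ on the boundary and $\omega_{(i,j)}\sim\Geo(q^2)$ for $i>j$. We call $j$ the row of $(i,j)$. Let $G(\mathbf x,\mathbf y)$ be the largest total weight of an up-right path from $\mathbf x$ to $\mathbf y$ in the half-space, endpoints included.

An \textbf{initial condition} is a possibly random element $f$ of $\R^\N$, which has the product topology. Random initial conditions are jointly independent of the weights, but may depend on one another. For $m\ge n\ge1$ and $k\in\N$, set
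\[
G_f(m,n)=\max_{1\le i\le m}\bigl[f(i)+G((i,1),(m,n))\bigr],\qquad
H_f(n)=G_f(n,n),\qquad f_n(k)=G_f(n+k,n)-H_f(n),
\]
with $H_f(0)=0$ and $f_0=f$. We call $H_f(n)$ the \textbf{height} and $f_n$ the \textbf{profile} at time $n$.

\begin{definition}
A probability measure $\nu$ on $\R^\N$ is \textbf{invariant} if $f\sim\nu$ implies $f_n\sim\nu$ for all $n$. A probability measure $\nu$ on $(\R^\N)^m$ is \textbf{jointly invariant} if $(f^1,\dots,f^m)\sim\nu$ implies $(f^1_n,\dots,f^m_n)\sim\nu$ for all $n$, where all components use the same weights. The extreme points of these convex sets are called \textbf{extremal}.
\end{definition}

\begin{definition}
For $s\in[r,q^{-1})$, let $S_1,S_2,Y$ be independent, where $S_1$ and $S_2$ are random walks from $0$ with $\Geo(qs)$ and $\Geo(q/s)$ steps, and $Y\sim\Geo(c/s)$. Let $\mu_s=\mu_{c,s}$ be the law of
\begin{equation}\label{eq:mu}
g(k)=S_2(k)+\Bigl(\max_{1\le\ell\le k}[S_1(\ell)-S_2(\ell-1)]-Y\Bigr)^+,\qquad k\in\N.
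\end{equation}
\end{definition}

The following is the only result about the model that we quote. It is also the starting point of \cite{DSY}.

\begin{proposition}[{\cite[Proposition 3.2]{BC}}]\label{prop:BC}
For every $s\in[r,q^{-1})$, the measure $\mu_s$ is invariant.
\end{proposition}

In \cite{BC} the measure is written as a two-row passage time; for the form \eqref{eq:mu}, see \cite[Appendix A.1]{DSY}. The endpoint cases $c=0$ and $s=1$ follow from the others by taking limits, because $f_1(k)$ is a continuous function of finitely many weights and values of $f$.

\subsection{Classification of invariant measures}
Our main result is a new proof of \cite[Theorem 1.10]{DSY}.

\begin{theorem}\label{thm:main}
For every $q\in(0,1)$ and $c\in[0,q^{-1})$, the extremal invariant measures are exactly the measures $\mu_{c,s}$ with $r\le s<q^{-1}$.
\end{theorem}

The proof occupies Sections \ref{sec:prelim}--\ref{sec:class}. It does not depend on the next theorem.

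\subsection{One force--one solution principle}
For integers $t\le t'$, let $\Phi_{t,t'}f$ be the profile $f_{t'-t}$ computed from the shifted weights $(\omega_{(t+i,t+j)})_{i\ge j\ge1}$. This is the profile at time $t'$ of the solution started from $f$ at time $t$.

\begin{theorem}\label{thm:1F1S}
For each $s\in[r,q^{-1})$ and $t\in\Z$ there is a measurable function $W^s_t$ of the weights, with law $\mu_s$, such that the following holds. Suppose that the initial condition $f$ almost surely satisfies
\begin{equation}\label{eq:slope}
\lim_{k\to\infty}\frac{f(k)}k=T(s)\quad\text{if }s>r,\qquad\qquad
\limsup_{k\to\infty}\frac{f(k)}k\le T(r)\quad\text{if }s=r.
\end{equation}
Then $\Phi_{-n,t}f(k)\to W^s_t(k)$ almost surely as $n\to\infty$, for all $k\in\N$. Moreover, if $s>r$ and $\xi=q^2/((1-q^2)T(s)-q^2)^2$, then
\begin{equation}\label{eq:Buse}
W^s_t(k)=\lim_{n\to\infty}\Bigl[G\bigl((-\lfloor\xi n\rfloor,-n),(t+k,t)\bigr)-G\bigl((-\lfloor\xi n\rfloor,-n),(t,t)\bigr)\Bigr]\quad\text{a.s.},
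\end{equation}
and $W^s_t(k)\to W^r_t(k)$ in $L^1$ as $s\downarrow r$.
\end{theorem}

The last sentence identifies $W^s_t$ with the Busemann function of \cite{DSY}. Thus Theorem \ref{thm:1F1S} contains \cite[Theorem 1.12]{DSY}, where the convergence for $s=r$ is stated in probability. It is proved in Section \ref{sec:1F1S}.

\subsection{Jointly invariant measures}
The proof of Theorem \ref{thm:main} applies to several components at once.

\begin{theorem}\label{thm:joint}
For any $s_1,\dots,s_m\in[r,q^{-1})$, exactly one jointly invariant measure has marginals $\mu_{s_1},\dots,\mu_{s_m}$. The measures obtained in this way are exactly the extremal jointly invariant measures on $(\R^\N)^m$.
\end{theorem}

The explicit measure of \cite[Section 2]{DZ} is jointly invariant and has these marginals, so it is the measure in the theorem. Applying Theorem \ref{thm:1F1S} to a sample from it shows that it is also the law of $(W_0^{s_1},\dots,W_0^{s_m})$. This recovers \cite[Theorem 1.17]{DSY}. We do not reprove the results of \cite{DSY} on the directions of semi-infinite geodesics, or those on the Busemann process in all directions simultaneously.

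\subsection{Methods of proof and related literature}
The proof in \cite{DSY} indexes invariant measures by their slope at spatial infinity. To show that a slope exists, it develops a shape theorem, a Busemann process and the geometry of semi-infinite geodesics, adapting a method of Dunlap and Sorensen \cite{DS}. A solution is then trapped between stationary solutions of slightly smaller and slightly larger slope. At $s=r$ there is no stationary solution underneath, and the missing bound comes from half-space line ensembles, their scaling limits and asymptotics of exact formulas.

We index invariant measures by their \emph{speed} $\lim_nH_f(n)/n$ instead. The proof has three steps.
\begin{itemize}
\item The speed exists by the ergodic theorem, and it is constant under an extremal measure. The measures $\mu_s$ realize every possible finite speed (Section \ref{sec:speed}).
\item If $g$ is faster than $f$, then at large times the increments of $H_g$ dominate those of $H_f$ with high probability (Section \ref{sec:exit}).
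\item The $L^1$ distance between ordered variables is the difference of their means, which here is proportional to the difference of the speeds. With positive probability the next few weights vanish, and then the height increments spell out the profile. So the profiles are close whenever the speeds are close (Section \ref{sec:class}).
\end{itemize}
Two measures with the same speed are therefore both close to a slightly faster $\mu_s$, and so they are equal. Only a comparison from above is used here, which is why $s=r$ needs no special treatment. We never have to show that an unknown invariant measure has a slope.

The individual tools are known. Comparing solutions through exit points and crossing paths is standard in full space \cite{BCS,CP} and is central to \cite{DSY}. So is the use of convex duality with a stationary family to find limit shapes and characteristic directions; see \cite{Sep}. The minimal speed found below is the boundary growth constant of Baik and Rains \cite{BR}. Studying invariant measures through couplings and currents goes back to Liggett \cite{Lig75,Lig76}; see also \cite{BLM}. Forcing finitely many weights to vanish is the finite-energy device of percolation theory. In Section \ref{sec:1F1S}, the lower bound by a point source on the boundary is taken from \cite{DSY}, and truncation followed by concentration is as in \cite{Mar}.

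\section{Preliminary results}\label{sec:prelim}

\subsection{Markov property}
Splitting a path where it enters row $n+1$ gives, for $n\ge0$ and $m\ge j\ge1$,
\begin{equation}\label{eq:restart}
G_f(n+m,n+j)=H_f(n)+\max_{1\le i\le m}\bigl[f_n(i)+G((n+i,n+1),(n+m,n+j))\bigr].
\end{equation}
The law of the weights is preserved by diagonal shifts. Hence $(f_n)$ is a time-homogeneous Markov chain, and $\Phi_{t,t''}=\Phi_{t',t''}\circ\Phi_{t,t'}$. Since the weights are nonnegative, $f_n$ is nonnegative and nondecreasing for $n\ge1$.

Write $H_f[m,n]=H_f(n)-H_f(m)$. A special case of \eqref{eq:restart} is
\begin{equation}\label{eq:inc}
H_f[n,n+1]=f_n(1)+\omega_{(n+1,n+1)}.
\end{equation}
If the law of $f$ is invariant, these increments form a nonnegative stationary sequence. In particular, $H_f[n,n+k]$ then has the law of $H_f(k)$.

\subsection{Exit points and crossing paths}
Put $L(i,n)=G((i,1),(n,n))$, so that
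\[
H_f(n)=\max_{1\le i\le n}[f(i)+L(i,n)].
\]
The smallest maximizer is the \textbf{exit point} $Z_f(n)$. Note that $L(i,n)$ is nonincreasing in $i$, and that
\begin{equation}\label{eq:Lip}
H_f(n)-H_g(n)\le\max_{1\le i\le n}[f(i)-g(i)].
\end{equation}

\begin{lemma}\label{lem:cross}
Let $1\le m\le n$. If $Z_f(n)\le Z_g(m)$, then $H_f[m,n]\le H_g[m,n]$.
\end{lemma}
\begin{proof}
Put $i=Z_f(n)$ and $j=Z_g(m)$, so $i\le j\le m$. Take maximizing paths $\pi$ from $(i,1)$ to $(n,n)$ and $\pi'$ from $(j,1)$ to $(m,m)$. Both meet each antidiagonal $\{x+y=d\}$ with $j+1\le d\le2m$ exactly once. On the first of these, $\pi'$ is in row $1$, so it is weakly below $\pi$. On the last, $\pi'$ is on the boundary, so it is weakly above $\pi$. The difference of their rows changes by at most one per step, so the paths share a vertex. Exchanging their tails at that vertex gives
\[
L(i,n)+L(j,m)\le L(i,m)+L(j,n).
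\]
Adding $f(i)+g(j)$ yields $H_f(n)+H_g(m)\le H_f(m)+H_g(n)$.
\end{proof}

\subsection{Reading the profile from the height}
Let $p_k>0$ be the probability that $\omega_{(i,j)}=0$ for all $1\le j\le i\le k$.

\begin{lemma}\label{lem:read}
For initial conditions $f,g$, integers $n,k\ge1$ and measurable $\varphi:\R\to[0,\infty)$,
\[
p_k\,\Ex\,\varphi\bigl(f_n(k)-g_n(k)\bigr)\le\Ex\,\varphi\bigl(H_f[n,n+k]-H_g[n,n+k]\bigr).
\]
\end{lemma}
\begin{proof}
The event that $\omega_{(n+i,n+j)}=0$ for all $1\le j\le i\le k$ has probability $p_k$ and is independent of $(f_n,g_n)$. On this event, \eqref{eq:restart} gives $H_f[n,n+k]=\max_{i\le k}f_n(i)=f_n(k)$, and likewise for $g$.
\end{proof}

\section{The speed of an invariant measure}\label{sec:speed}

\subsection{A conserved quantity}
\begin{lemma}\label{lem:V}
There is a measurable function $V:\R^\N\to[0,\infty]$ such that, for every initial condition $f$,
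\[
\limsup_{n\to\infty}\frac{H_f(n)}n=V(f)=V(f_1)\quad\text{a.s.}
\]
If the law of $f$ is invariant, then $H_f(n)/n\to V(f)$ almost surely, and $\Ex V(f)=\Ex H_f(1)=\Ex f(1)+T(c)$.
\end{lemma}
\begin{proof}
Let $f$ be deterministic. Changing finitely many weights changes $H_f(n)$ by an amount bounded in $n$. By Kolmogorov's zero--one law, the $\limsup$ is almost surely a constant $V(f)$. Fubini's theorem shows that $V$ is measurable and extends the statement to random $f$. By \eqref{eq:restart}, $H_f[1,n+1]$ is the height at time $n$ started from $f_1$, in weights independent of $f_1$. Hence $V(f_1)=V(f)$ almost surely. The last claim is Birkhoff's ergodic theorem for the nonnegative stationary sequence \eqref{eq:inc}. By truncation, that theorem remains valid when the mean is infinite.
\end{proof}

We say that an invariant measure \textbf{has speed} $v\in[0,\infty]$ if $V=v$ almost surely under it.

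\subsection{The known invariant measures}
For $s\in[r,q^{-1})$, set
\[
\lambda(s)=T(s)+T(1/s),\qquad
\tau(s)=\begin{cases}T(s),&s>r,\\ T(1/r),&s=r.\end{cases}
\]
Put $\theta_*=T(r)$, and define $\Lambda$ on $[\theta_*,\infty)$ by $\Lambda(T(s))=\lambda(s)$. Explicitly,
\[
\Lambda(\theta)=\theta+\frac{q^2(1+\theta)}{(1-q^2)\theta-q^2},\qquad
\Lambda'(\theta)=1-\Bigl(\frac q{(1-q^2)\theta-q^2}\Bigr)^2.
\]
The last expression vanishes at $\theta=T(1)\le\theta_*$ and is strictly increasing from there on. So $\Lambda$ is increasing and strictly convex, and $\lambda$ is an increasing homeomorphism from $[r,q^{-1})$ onto $[\lambda(r),\infty)$.

\begin{lemma}\label{lem:mu}
Let $g\sim\mu_s$. Then $\Ex g(1)+T(c)=\lambda(s)$, and $g(k)/k\to\tau(s)$ almost surely. As $s\uparrow q^{-1}$, $g(1)\to\infty$ in probability.
\end{lemma}
\begin{proof}
We have $g(1)=S_2(1)+S_1(1)-S_1(1)\wedge Y$, and $S_1(1)\wedge Y\sim\Geo(cq)$. This gives the first and last claims. If $s=c$, then $s=r$ and $g=S_2$, which has slope $T(1/r)$. If $s>c$, then $Y<\infty$ and $\tau(s)=T(s)\ge T(1/s)$. Let $R_n$ be the maximum of $|S_j(\ell)-\Ex S_j(\ell)|$ over $j\in\{1,2\}$ and $\ell\le n$. Replacing the walks by their means in \eqref{eq:mu} shows that
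\begin{equation}\label{eq:walk}
\max_{k\le n}|g(k)-T(s)k|\le3R_n+Y+T(1/s).
\end{equation}
The right side is $o(n)$ by the law of large numbers.
\end{proof}

For $\theta\in\R$, write $H_\theta$ and $Z_\theta$ for the height and exit point of the linear initial condition $k\mapsto\theta k$. The function $\theta\mapsto H_\theta(n)$ is convex, and $Z_\theta(n)$ is a subgradient. That is, for $\ve>0$,
\begin{equation}\label{eq:subgrad}
\frac{H_\theta(n)-H_{\theta-\ve}(n)}\ve\le Z_\theta(n)\le\frac{H_{\theta+\ve}(n)-H_\theta(n)}\ve.
\end{equation}

\begin{proposition}\label{prop:speeds}
The following hold.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:mu} For $s\in[r,q^{-1})$, the measure $\mu_s$ has speed $\lambda(s)$.
\item\label{it:lin} For $\theta>\theta_*$, almost surely $H_\theta(n)/n\to\Lambda(\theta)$ and $Z_\theta(n)/n\to\Lambda'(\theta)$.
\item\label{it:min} For every initial condition $f$, almost surely $\liminf_nH_f(n)/n\ge\lambda(r)$.
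\end{enumerate}
\end{proposition}
\begin{proof}
Let $g\sim\mu_s$. By Lemma \ref{lem:mu} and \eqref{eq:Lip}, $H_g(n)-H_{\tau(s)}(n)=o(n)$ almost surely. So $V(g)$ equals the value of $V$ at the linear function of slope $\tau(s)$, which is a constant. By Proposition \ref{prop:BC} and Lemmas \ref{lem:V} and \ref{lem:mu}, this constant is $\lambda(s)$, and
\begin{equation}\label{eq:LLN}
H_{\tau(s)}(n)/n\to\lambda(s)\quad\text{a.s.}
\end{equation}
This proves \ref{it:mu} and the first limit in \ref{it:lin}. For the second limit, divide \eqref{eq:subgrad} by $n$, and let $n\to\infty$ and then $\ve\downarrow0$.

For \ref{it:min}, note that $H_f(n)\ge f(1)+L(1,n)=f(1)+H_0(n)$. For $s>r$ we have $0<\tau(r)<\tau(s)$. Convexity of $\theta\mapsto H_\theta(n)$ and \eqref{eq:LLN} therefore give
\[
\liminf_{n\to\infty}\frac{H_0(n)}n\ge\lambda(r)-\tau(r)\,\frac{\lambda(s)-\lambda(r)}{T(s)-T(1/r)}\quad\text{a.s.}
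\]
The last quotient tends to $0$ as $s\downarrow r$. If $r>1$, this is because its denominator has a positive limit. If $r=1$, it is because $\Lambda'(T(1))=0$.
\end{proof}

\section{Locating the exit points}\label{sec:exit}

In this section $f$ and $g$ are initial conditions such that $H_f(n)/n\to v$ and $H_g(n)/n\to w$ in probability, for constants $v,w\in[0,\infty]$. An infinite value is allowed only when the corresponding initial condition has an invariant law. If $m/n$ converges to a point of $(0,1)$, then
\begin{equation}\label{eq:window}
\frac{H_f[m,n]}{n-m}\to v\quad\text{in probability},
\end{equation}
and likewise for $g$. For finite $v$ this follows by subtraction. For $v=\infty$ it holds because $H_f[m,n]$ has the law of $H_f(n-m)$. We write ``w.h.p.'' for ``with probability tending to one as $n\to\infty$''.

\begin{lemma}\label{lem:exit}
Let $\theta>\theta_*$. If $v<\Lambda(\theta)$, then $Z_f(n)\le\Lambda'(\theta)n$ w.h.p. If $v>\Lambda(\theta)$, then $Z_f(n)\ge\Lambda'(\theta)n$ w.h.p.
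\end{lemma}
\begin{proof}
Suppose that $v<\Lambda(\theta)$. Choose $\eta\in(\theta_*,\theta)$ with $v<\Lambda(\eta)$, then $\alpha>1$ with $\alpha\Lambda'(\eta)<\Lambda'(\theta)$, and put $m=\lceil\alpha n\rceil$. By \eqref{eq:window} and Proposition \ref{prop:speeds}\ref{it:lin}, w.h.p.
\[
H_\eta[n,m]>H_f[n,m]\qquad\text{and}\qquad Z_\eta(m)\le\Lambda'(\theta)n.
\]
By Lemma \ref{lem:cross}, the first inequality forces $Z_f(n)<Z_\eta(m)$.

Suppose that $v>\Lambda(\theta)$. Choose $\eta>\theta$ with $\Lambda(\eta)<v$, then $\alpha<1$ with $\alpha\Lambda'(\eta)>\Lambda'(\theta)$, and put $m=\lceil\alpha n\rceil$. Now w.h.p.\ $H_f[m,n]>H_\eta[m,n]$ and $Z_\eta(m)\ge\Lambda'(\theta)n$. By Lemma \ref{lem:cross}, the first inequality forces $Z_f(n)>Z_\eta(m)$.
\end{proof}

The lemma turns a comparison of long-run averages into a comparison over windows of fixed length.

\begin{corollary}\label{cor:order}
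If $v<w$, then for each $k\in\N$ we have $H_f[n,n+k]\le H_g[n,n+k]$ w.h.p.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:speeds}\ref{it:min}, $v\ge\Lambda(\theta_*)$. So we can choose $\theta'>\theta>\theta_*$ with $v<\Lambda(\theta)<\Lambda(\theta')<w$. Since $\Lambda'(\theta)<\Lambda'(\theta')$, Lemma \ref{lem:exit} shows that w.h.p.
\begin{equation}\label{eq:chain}
Z_f(n+k)\le\Lambda'(\theta)(n+k)\le\Lambda'(\theta')n\le Z_g(n).
\end{equation}
Now apply Lemma \ref{lem:cross}.
\end{proof}

\section{Completing the proof of the classification}\label{sec:class}

\begin{proposition}\label{prop:key}
Let $f$ and $g$ be initial conditions, coupled in any way, whose laws are invariant and have speeds $v$ and $w$. Then $v,w\in[\lambda(r),\infty)$, and for every $k\in\N$,
\begin{equation}\label{eq:key}
\limsup_{n\to\infty}\Ex|f_n(k)-g_n(k)|\le\frac k{p_k}\,|v-w|.
\end{equation}
\end{proposition}
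\begin{proof}
By Lemma \ref{lem:V}, the results of Section \ref{sec:exit} apply to any invariant measure that has a speed. Proposition \ref{prop:speeds}\ref{it:min} gives $v,w\ge\lambda(r)$. Let $h\sim\mu_s$ be a third initial condition.

Suppose that $w=\infty$. Corollary \ref{cor:order} with $k=1$, together with \eqref{eq:inc}, gives $h_n(1)\le g_n(1)$ w.h.p. By invariance, $\Pp(g(1)\le x)\le\Pp(h(1)\le x)$ for all $x$. The right side tends to $0$ as $s\uparrow q^{-1}$, by Lemma \ref{lem:mu}. This is impossible because $g(1)$ is finite. Hence $w<\infty$, and likewise $v<\infty$.

Next suppose that $v<w$. Put $A_n=H_f[n,n+k]$ and $B_n=H_g[n,n+k]$. These variables are nonnegative, their laws do not depend on $n$, and their means are $kv$ and $kw$. By Lemma \ref{lem:read},
\[
p_k\,\Ex|f_n(k)-g_n(k)|\le\Ex|A_n-B_n|=k(w-v)+2\,\Ex(A_n-B_n)^+\le k(w-v)+2\,\Ex\bigl[A_n\mathbf 1_{A_n>B_n}\bigr].
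\]
The last term tends to $0$, since $(A_n)$ is uniformly integrable and $\Pp(A_n>B_n)\to0$ by Corollary \ref{cor:order}. This proves \eqref{eq:key} when $v\ne w$.

Finally suppose that $v=w$. Choose $s$ with $\lambda(s)>v$, and compare both $f$ and $g$ with $h$. By the triangle inequality, the left side of \eqref{eq:key} is at most $2k(\lambda(s)-v)/p_k$. Since $v\ge\lambda(r)$, we can let $\lambda(s)\downarrow v$.
\end{proof}

\begin{corollary}\label{cor:extremal}
A jointly invariant measure on $(\R^\N)^m$ is extremal if and only if each of its marginals has a speed. Such a measure is determined by these $m$ speeds.
\end{corollary}
\begin{proof}
Let $\nu$ and $\nu'$ be jointly invariant, with marginals of the same speeds. Sample $(f^i)_i\sim\nu$ and $(g^i)_i\sim\nu'$. By \eqref{eq:key}, $f^i_n(k)-g^i_n(k)\to0$ in probability for all $i$ and $k$. But $(f^i_n)_i\sim\nu$ and $(g^i_n)_i\sim\nu'$ for every $n$. Hence $\nu=\nu'$.

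Suppose that each marginal of $\nu$ has a speed, and that $\nu$ is a proper convex combination of two jointly invariant measures. Both are absolutely continuous with respect to $\nu$, so their marginals have the same speeds as those of $\nu$. By the previous paragraph both equal $\nu$. So $\nu$ is extremal.

Conversely, let $\nu$ be extremal and sample $F=(f^i)_i\sim\nu$. Write $F_1=(f^i_1)_i$. Fix $i$ and $x$, and let $A\subset(\R^\N)^m$ be the set on which $V(f^i)\le x$. By Lemma \ref{lem:V}, the events $\{F\in A\}$ and $\{F_1\in A\}$ agree almost surely. So for every Borel set $B$,
\[
\Pp(F\in A,\ F_1\in B)=\Pp(F_1\in A\cap B)=\nu(A\cap B),
\]
and the same holds for $A^c$. If $0<\nu(A)<1$, then $\nu(\,\cdot\mid A)$ and $\nu(\,\cdot\mid A^c)$ are distinct jointly invariant measures, which contradicts extremality. Hence $V(f^i)$ is almost surely constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
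Use Corollary \ref{cor:extremal} with $m=1$. Each $\mu_s$ has speed $\lambda(s)$, so it is extremal. Any extremal invariant measure has a speed, which lies in $[\lambda(r),\infty)$ by Proposition \ref{prop:key}. That speed equals $\lambda(s)$ for some $s\in[r,q^{-1})$, and then the measure is $\mu_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We have just seen that the invariant measures which have a speed are exactly the $\mu_s$. So Corollary \ref{cor:extremal} gives everything except existence. Run the joint chain from $\mu_{s_1}\otimes\dots\otimes\mu_{s_m}$. Its marginals do not change, so the Ces\`aro averages of its laws are tight. The map $f\mapsto f_1$ is continuous for fixed weights, so any limit point is jointly invariant, and it has the required marginals.
\end{proof}

\section{Proof of the one force--one solution principle}\label{sec:1F1S}

To obtain almost sure convergence from the remote past, we make the error probabilities of Section \ref{sec:exit} summable.

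A \textbf{point source at} $i$ is the initial condition equal to $0$ at $i$ and to $-\infty$ elsewhere. From time $i$ onward, its height and profile are finite, its exit point is $i$, and Lemmas \ref{lem:cross} and \ref{lem:read} apply with the same proofs. A deterministic sequence $(f^{(n)})$ is \textbf{of type} $s$ in either of the following cases:
\begin{itemize}
\item $f^{(n)}=f$ for all $n$, where $f\in\R^\N$ satisfies \eqref{eq:slope};
\item $s>r$, and $f^{(n)}$ is a point source at $i_n\in\{1,\dots,n\}$, where $i_n/n\to\Lambda'(T(s))$.
\end{itemize}

\begin{lemma}\label{lem:sum}
Let $(f^{(n)})$ be of type $s$, let $g\sim\mu_u$ with $u>r$, and let $k\in\N$. If $u>s$, then
\[
\sum_n\Pp\bigl(\Phi_{0,n}f^{(n)}(k)>g_n(k)\bigr)<\infty.
\]
If $u<s$, the same holds with the inequality inside the probability reversed.
\end{lemma}
\begin{proof}
Say that $X_n\to x$ \emph{completely} if $\sum_n\Pp(|X_n-x|>\ve)<\infty$ for all $\ve>0$. We claim that if $f$ is deterministic and $H_f(n)/n\to v<\infty$ in probability, then the convergence is complete.

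Let $\widetilde H_f(n)$ be the height computed from the truncated weights $\omega\wedge n^{1/4}$. It differs from $H_f(n)$ with probability at most $n^2(q^2\vee cq)^{n^{1/4}}$. McDiarmid's inequality \cite{McD} states that if $F$ is a function of $N$ independent random elements, and changing any one of them moves $F$ by at most $M$, then $\Pp(|F-\Ex F|>x)\le2\exp(-2x^2/(NM^2))$. Group the weights by antidiagonal. A path meets each antidiagonal at most once, so we may take $N=2n$ and $M=n^{1/4}$. This gives
\[
\Pp\bigl(|\widetilde H_f(n)-\Ex\widetilde H_f(n)|>\ve n\bigr)\le2e^{-\ve^2\sqrt n}.
\]
Convergence in probability now forces $\Ex\widetilde H_f(n)/n\to v$, and the claim follows.

If $f$ satisfies \eqref{eq:slope}, then $H_f(n)/n\to\lambda(s)$ almost surely. For $s>r$ this follows from \eqref{eq:Lip} and Proposition \ref{prop:speeds}\ref{it:lin}. For $s=r$, the same two facts give $\limsup_nH_f(n)/n\le\Lambda(\theta)$ for every $\theta>\theta_*$, and Proposition \ref{prop:speeds}\ref{it:min} gives the lower bound. By the claim, this convergence is complete. In particular, $H_\theta(n)/n\to\Lambda(\theta)$ completely for $\theta>\theta_*$. By \eqref{eq:subgrad}, $Z_\theta(n)/n\to\Lambda'(\theta)$ completely. By \eqref{eq:Lip}, \eqref{eq:walk} and Chernoff's bound for the two walks, $H_g(n)/n\to\lambda(u)$ completely.

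The proofs of Lemma \ref{lem:exit} and Corollary \ref{cor:order} use finitely many of these limits, along index sequences such as $n+k$ and $\lceil\alpha n\rceil$ that take each value a bounded number of times. So for $f$ and $g$ their conclusions fail with summable probabilities. For a point source, choose $\theta<\theta'$ strictly between $T(s)$ and $T(u)$. The inequality in \eqref{eq:chain} that concerns its exit point $i_n$ then holds for all large $n$, so the same conclusion follows. Finally, Lemma \ref{lem:read} with $\varphi=\mathbf 1_{(0,\infty)}$ transfers the ordering from heights to profiles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1F1S}]
By diagonal shift invariance we may take $t=0$, and by Fubini's theorem it suffices to treat deterministic initial conditions. Fix $k$, and let $e(u)$ be the mean of $g(k)$ under $\mu_u$. It is finite because $g\le S_1+S_2$, and it is continuous in $u$ by \eqref{eq:key}.

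Take any two sequences of type $s$. Let $\overline X_n$ and $\underline X_n$ be the larger and the smaller of the two values $\Phi_{-n,0}f^{(n)}(k)\ge0$. We will show that
\begin{equation}\label{eq:squeeze}
\Ex\limsup_n\overline X_n\le e(s)\le\Ex\liminf_n\underline X_n.
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Let $g\sim\mu_u$ with $u>s$. For $n\le N$, the profile $\Phi_{-N,-n}g$ has law $\mu_u$ and is independent of the rows above $-n$. By Lemma \ref{lem:sum}, $\Pp(\overline X_n>\Phi_{-N,0}g(k))\le\ve_n$ for a summable sequence $(\ve_n)$ that does not depend on $N$. Since $\Phi_{-N,0}g\sim\mu_u$,
\[
\Pp\Bigl(\max_{n_0\le n\le N}\overline X_n>x\Bigr)\le\Pp(g(k)>x)+\sum_{n\ge n_0}\ve_n.
\]
Let $N\to\infty$, then $n_0\to\infty$, and integrate over $x>0$. This gives $\Ex\limsup_n\overline X_n\le e(u)$. Now let $u\downarrow s$.

\medskip\noindent\textbf{Lower bound.}
If $s>r$, repeat the argument with $u\uparrow s$ and the inequalities reversed. For $s=r$, consider the zero function $\zero$, whose exit point is always $1$. By Lemmas \ref{lem:cross} and \ref{lem:read},
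\begin{equation}\label{eq:lowest}
\Phi_{-n,0}\zero\le\Phi_{-n,0}f\quad\text{pointwise, a.s.,}
\end{equation}
for every $f$ independent of the rows above $-n$. Taking $f=\Phi_{-n-1,-n}\zero$ shows that $\Phi_{-n,0}\zero$ increases to a limit $W$. The constant sequence $\zero$ is of type $r$, so the upper bound shows that $W$ is finite and that $\Ex W(1)+T(c)\le\lambda(r)$.

The law of $W$ is the weak limit of the laws of the chain started from $\zero$, so it is invariant by continuity of $f\mapsto f_1$. Lemma \ref{lem:V} gives $\Ex V(W)\le\lambda(r)$, while $V\ge\lambda(r)$ everywhere by Proposition \ref{prop:speeds}\ref{it:min}. Hence the law of $W$ has speed $\lambda(r)$, and it is $\mu_r$ by Corollary \ref{cor:extremal}. Now \eqref{eq:lowest} gives $\Ex\liminf_n\underline X_n\ge\Ex W(k)=e(r)$.

\medskip\noindent\textbf{Conclusion.}
By \eqref{eq:squeeze}, $\Phi_{-n,0}f^{(n)}(k)$ converges almost surely for every sequence of type $s$, and any two such limits agree almost surely. Call the limit $W^s_0(k)$. By Lemma \ref{lem:mu}, $\mu_s$-almost every $f$ satisfies \eqref{eq:slope}. For $f\sim\mu_s$ we have $\Phi_{-n,0}f\sim\mu_s$ for all $n$, so $W^s_0\sim\mu_s$. Since $\xi=1-\Lambda'(T(s))$, formula \eqref{eq:Buse} is the case of a point source. Finally, \eqref{eq:lowest} gives $W^r_0\le W^s_0$. Therefore $\Ex|W^s_0(k)-W^r_0(k)|=e(s)-e(r)$, which tends to $0$ as $s\downarrow r$.
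\end{proof}

\end{document}
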